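\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\allowdisplaybreaks[1]

\begin{document}
\title{Optimal Streaming Codes over Small Fields for Channels with Burst and Arbitrary Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the field size of streaming codes with decoding delay $T$ when every sliding window may contain either a burst of at most $B$ erasures or at most $N$ arbitrary erasures. Fong et al.\ attained the capacity of this channel with convolutional codes that map $k=T-N+1$ source symbols to $n=k+B$ coded symbols per time slot. Their field size can be exponential in $T$, and the best bound previously known for all parameters is quadratic in $T$. We keep the same $n$, $k$ and encoder memory, and we construct capacity-achieving codes for all parameters over every field of size at least $T$. For $N<B<T$ we prove that the field size need not grow with the delay at a given rate: $32n/k$ elements are enough. If in addition the rate is at least $1/2$, $B\ge 50$ and $B-N\ge3$, then capacity-achieving codes exist over every finite field, including the binary field.
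\end{abstract}

\section{Introduction}
Interactive audio and video leave little time for retransmission, so lost packets have to be rebuilt from redundancy that arrives before a fixed deadline. Streaming codes are designed for this purpose. For the channel with burst and arbitrary erasures introduced by Badr et al.~\cite{Badr}, the best possible rate was determined by Fong et al.~\cite{Fong} and independently by Krishnan and Kumar~\cite{KK}. We ask how small the underlying field can be at that rate.

\subsection{Motivation of Studying the Field Size}
The field size determines the cost of the arithmetic and the smallest packet that a code can handle. A code over $\mathrm{GF}(2^u)$ is also a binary code whose packets have $u$ times as many symbols. Field sizes should therefore be compared at a fixed number of symbols per packet. We use the packet dimensions of~\cite{Fong}, which are also those of the later general constructions~\cite{KSK,DFK,VRKK}.

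\subsection{System Model}
One packet is sent per time slot, and it is either delivered intact or erased. Within any $W$ consecutive slots, the erasures either number at most $N$ or form one burst of length at most $B$. Each source packet is due $T$ slots after it is generated. As in~\cite{Fong}, we take $W>T\ge B\ge N\ge1$. The capacity is then $k/n$, where
\begin{equation}
k\triangleq T-N+1,\qquad n\triangleq k+B. \label{eqkn}
\end{equation}

\subsection{Related Work}
Martinian and Sundberg~\cite{MS} found the capacity for $N=1$, and the codes of Hollmann and Tolhuizen~\cite{HT} attain it over the binary field. The converse for general $N$ is due to Badr et al.~\cite{Badr}. The main theorem of Fong et al.~\cite[Th.~1]{Fong} gives a matching code with dimensions~\eqref{eqkn} and memory $T$ over every field $\F$ with
\begin{equation}
|\F|>2\left(\binom{T+1}{N}+T-B+2\right). \label{eqFong}
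\end{equation}
Krishnan, Shukla and Kumar~\cite{KSK} reduced the field size to $p^2$ for any prime power $p\ge T$. Explicit codes of quadratic field size were given by Domanovitz, Fong and Khisti~\cite{DFK} and, with $p\ge T$, by Vajha et al.~\cite{VRKK}. To our knowledge this is the best bound that covers all parameters.

Field size $O(T)$ is known for several families~\cite{KSK,RVKK}, in some cases with shorter packets. These include $B-N\le1$; $T+N+1\ge 2B\ge4N$; $\gcd(k,B)\ge N$; and $k\ge B$ with $B\equiv0$ or $-1\pmod N$. See~\cite[Table~I]{RVKK} for a list, and~\cite{KK} for some binary special cases. Smaller fields have also been obtained by relaxing the delay or the rate~\cite{BRK,RBK}.

\subsection{Main Contribution}
We replace~\eqref{eqFong} by each of the following conditions:
\begin{enumerate}
\item $|\F|\ge T$, for all parameters (Theorem~\ref{thmLinear});
\item $|\F|\ge 32n/k$, whenever $N<B<T$ (Theorem~\ref{thmConstant}(a));
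\item $|\F|^{B-N}\ge5$, whenever $N<B<T$ and $k\ge B\ge50$ (Theorem~\ref{thmConstant}(b)).
\end{enumerate}
The general constructions cited above place independent block codewords on the diagonals of the packet stream. Our codes couple different diagonals.

The first construction starts, like~\cite{KSK,VRKK}, from a maximum-distance separable (MDS) code and $B-N$ further checks for bursts. We add to these checks a second copy taken from another diagonal, and we do the same with one MDS symbol. This resembles the piggybacking used in distributed storage~\cite{RSR}. Superimposing delayed source symbols on parity symbols, which we also use, goes back to~\cite{MS,Badr}.

The second construction uses a random time-invariant parity-check matrix, as in the Toeplitz ensemble of~\cite{SH}. We force a band of its coefficients to be zero so that bursts can be corrected in time. The main work is to count the words of low weight on which this band makes the checks dependent.

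\subsection{Paper Outline}
Section~\ref{secDef} gives the definitions and the two theorems. Section~\ref{secPrelim} states the lemmas from which the theorems are derived in Sections~\ref{secLinear} and~\ref{secConstant}. The two lemmas on random codes, one for high rates and one for low rates, are proved in Sections~\ref{secHigh} and~\ref{secLow}. Section~\ref{secColumn} treats column distance and column span, and Section~\ref{secConclusion} lists what remains open. The other lemmas are proved in the appendices.

\subsection{Notation}
Throughout, $\F$ is a finite field with $q$ elements, intervals are sets of integers, and
\begin{equation*}
\delta\triangleq B-N,\qquad \ell\triangleq T-B,\qquad\text{so that}\qquad k=\delta+\ell+1,\qquad n=T+\delta+1 .
\end{equation*}
Let $\R_\nu\triangleq\F[D]/(D^\nu)$. The coefficient of $D^t$ in a vector $\bx$ or a matrix $\bH$ is written $\bx_t$ or $\bH_t$, and $\bx_t[j]$ is entry $j$ of $\bx_t$, counted from $0$. A \emph{word} is a row vector $\bx$ over $\R_\nu$. Its \emph{support} is $\{t\in[0,\nu):\bx_t\neq\mathbf 0\}$, its \emph{weight} is the size of the support, and its \emph{zeros} are the other positions in $[0,\nu)$. The \emph{valuation} is the least element of the support, or $\infty$ if the support is empty. When convenient, we identify an element of $\R_\nu$ with its representative of degree less than $\nu$.

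\section{Streaming Codes for Channels with Burst and Arbitrary Erasures}\label{secDef}
\subsection{Standard Definitions}
\begin{Definition}[{\cite[Sec.~II]{Fong}}]
An $(n,k,T,T)_\F$-convolutional code encodes source packets $\bs_0,\bs_1,\ldots\in\F^k$ as
\begin{equation*}
\bx_t=\sum_{j=0}^T\bs_{t-j}\bG_j,\qquad \bG_j\in\F^{k\times n},
\end{equation*}
with $\bs_t=\mathbf 0$ for $t<0$. It is \emph{systematic} if $k$ fixed coordinates of $\bx_t$ always equal $\bs_t$. A set of erased slots is \emph{admissible} if its intersection with any $W$ consecutive slots has at most $N$ elements or is an interval with at most $B$ elements. The code is \emph{$(W,B,N)$-achievable} if, for every admissible set and every $t$, the unerased packets among $\bx_0,\ldots,\bx_{t+T}$ determine $\bs_t$.
\end{Definition}
\begin{Definition}
An \emph{optimal $(T,B,N)$-code over $\F$} is a systematic $(n,k,T,T)_\F$-convolutional code with the dimensions~\eqref{eqkn} that is $(W,B,N)$-achievable for every $W>T$.
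\end{Definition}

The name is justified by the converse~\cite[Th.~1]{Badr}: for $W>T\ge B\ge N\ge1$, a $(W,B,N)$-achievable streaming code with delay $T$ has rate at most
\begin{equation}
\frac{T-N+1}{T+B-N+1}. \label{eqConverse}
\end{equation}

\subsection{Main Results}
\begin{Theorem}\label{thmLinear}
Let $T\ge B\ge N\ge1$ and $q\ge T$. Then there is an optimal $(T,B,N)$-code over $\F$. It can be constructed deterministically with a number of field operations that is polynomial in $T$.
\end{Theorem}
\begin{Theorem}\label{thmConstant}
Let $T>B>N\ge1$. There is an optimal $(T,B,N)$-code over $\F$ if either
\begin{enumerate}
\item[(a)] $q\ge 32n/k$, or
\item[(b)] $k\ge B\ge50$ and $q^{B-N}\ge5$.
\end{enumerate}
\end{Theorem}

Thus, for $N<B<T$ and any delay, $\mathrm{GF}(64)$ serves all rates $k/n\ge1/2$ and $\mathrm{GF}(256)$ serves all rates $k/n\ge1/8$. Part~(b) includes $q=2$ as soon as $B-N\ge3$. A packet then has $n$ bits, compared with about $2n\log_2T$ bits in~\cite{KSK,VRKK}. If $\gcd(k,B)=1$, no code of rate $k/n$ has shorter packets.

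\section{Preliminaries for the Proofs of Theorems~\ref{thmLinear} and~\ref{thmConstant}}\label{secPrelim}
The first lemma is the usual criterion in terms of column span and column distance (cf.~\cite[Appendix~A]{Badr}). A proof is included in Appendix~\ref{appCriterion}. For $\bx\in\R_{T+1}^n$, consider the conditions
\begin{enumerate}
\item[(C1)] the support of $\bx$ is not contained in $[0,B)$;
\item[(C2)] the weight of $\bx$ exceeds $N$.
\end{enumerate}
\begin{Lemma}\label{lemCriterion}
Each of the following yields an optimal $(T,B,N)$-code over $\F$:
\begin{enumerate}
\item[(i)] a matrix $\bG\in\R_{T+1}^{k\times n}$, with $k$ columns forming $\mathbf I_k$, such that $\bx=\bs\bG$ satisfies (C1) and (C2) whenever $\bs_0\ne\mathbf 0$;
\item[(ii)] a matrix $\bH\in\R_{T+1}^{n\times B}$, with $\bH_0$ of rank $B$, such that every solution of $\bx\bH=\mathbf 0$ with $\bx_0\ne\mathbf 0$ satisfies (C1) and (C2).
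\end{enumerate}
\end{Lemma}

When $q\ge T$, a possibly extended Reed--Solomon code provides a systematic $(T+1,k)$ MDS code~\cite{MWS}. We regard its coordinates as linear forms $c_0,\ldots,c_T$ on $\F^k$. Any $k$ of them are independent, and $c_j(\sigma)=\sigma[j]$ for $j<k$. Let $U$ be the span of $c_B,\ldots,c_{T-1}$, which has dimension $\ell$. The next lemma supplies the checks for bursts and is proved in Appendix~\ref{appForms}.
\begin{Lemma}\label{lemForms}
Let $q\ge T$. With polynomially many field operations one can find $f_0,\ldots,f_{\delta-1}\in U$ such that the sequence
$(\gamma_0,\ldots,\gamma_{T+\delta-1})\triangleq(c_0,\ldots,c_{T-1},f_0,\ldots,f_{\delta-1})$
has the following properties.
\begin{enumerate}
\item[(i)] For $0\le t\le\delta$, the forms $\gamma_j$ with $B+t\le j<T+t$ span $U$.
\item[(ii)] For $\delta\le t<k$, the forms $\gamma_j$ with $B+t\le j<T+\delta$, together with $c_0,\ldots,c_{t-1}$ and $c_T$, span all linear forms on $\F^k$.
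\end{enumerate}
\end{Lemma}

The remaining lemmas concern Theorem~\ref{thmConstant}. The first, proved in Appendix~\ref{appToeplitz}, bounds the probability that certain square systems are nonsingular. For $1\times1$ blocks, the exact probabilities in (ii) and (iii) and the link between the two problems are known~\cite{GGR}.
\begin{Lemma}\label{lemToeplitz}
Let $v$ be an integer with $q^{v-1}\ge3$.
\begin{enumerate}
\item[(i)] A uniformly random square matrix is nonsingular with probability at least $(1-1/q)^2$.
\item[(ii)] Let $\Theta=(\bP_{j-i})_{i,j}$ be a square block Toeplitz matrix whose blocks have $v$ columns and need not be square. If the $\bP_t$ are independent and uniform, then $\Theta$ is nonsingular with probability at least $(1-1/q)^3$.
\item[(iii)] Let $\bQ$ be a uniformly random $2v\times v$ polynomial matrix of degree at most $d$, conditioned on any value of $\bQ_0$ of rank $v$. With probability at least $(1-1/q)^3$, no nonzero $\by\in\F[D]^{2v}$ of degree less than $d$ satisfies $\by\bQ=\mathbf 0$.
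\end{enumerate}
\end{Lemma}

Some entries of our random parity-check matrices will have degree at most $d$, apart from a term of degree $T$, where
\begin{equation}
m\triangleq\min\{k,B\},\qquad d\triangleq m-\delta-1=\begin{cases}N-1&\text{if }k\ge B,\\ \ell&\text{if }k<B.\end{cases}\label{eqmd}
\end{equation}
The following definition measures how much randomness such entries give to the syndrome of a word.
\begin{Definition}\label{defSpace}
Let $X$ be an $\F$-subspace of $\R_\nu$ that contains a unit, and let $V\triangleq X+DX+\cdots+D^dX$. The support of $X$ is the union of the supports of its elements. Let $w$ be its size, called the weight of $X$, and put
\begin{equation*}
z\triangleq\nu-w,\qquad r\triangleq\dim X,\qquad i\triangleq w-r,\qquad e\triangleq\dim V-r-d .
\end{equation*}
We call $X$ \emph{full} if $V=\R_\nu$ and \emph{deficient} otherwise. A deficient $X$ is \emph{critical} if $i=e=0$ and \emph{noncritical} otherwise. For a word $\by$ with $\by_0\ne\mathbf 0$, these terms refer to the $\F$-span $X$ of the entries of $\by$, which we call the \emph{span} of $\by$.
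\end{Definition}

A word and its span have the same support. At most $q^{Lr}$ words with $L$ entries have a given span $X$. The product of such a word with a uniformly random column of degree at most $d$ is uniform on $V$. The counting estimate that we need is proved in Appendix~\ref{appCount}.
\begin{Lemma}\label{lemCount}
Assume the hypotheses of Theorem~\ref{thmConstant} and $N\ge2$. Put $\eta\triangleq2/m$ in case (a) and $\eta\triangleq10^{-4}/m$ in case (b).
\begin{enumerate}
\item[(i)] A critical subspace consists of all elements of $\R_\nu$ whose support lies in its support. Its zeros form a single interval of length greater than $d$.
\item[(ii)] For $1\le w\le N$ and $1\le z\le m$, we have $\sum_X q^{-Bi-me}\le\eta$, where the sum is over all noncritical $X\subseteq\R_{w+z}$ of weight $w$.
\end{enumerate}
\end{Lemma}

The last two lemmas give the parity-check matrices. Their proofs are in Sections~\ref{secHigh} and~\ref{secLow}.
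\begin{Lemma}\label{lemHigh}
Assume the hypotheses of Theorem~\ref{thmConstant} and $k\ge B$ (high-rate regime). Then Lemma~\ref{lemCriterion}(ii) is satisfied by some
\begin{equation}
\bH=\begin{bmatrix}\bQ+D^T\bZ\\ \bA\end{bmatrix},\label{eqHigh}
\end{equation}
where $\bQ$ is a $2B\times B$ matrix of degree at most $d=N-1$, $\bZ\in\F^{2B\times B}$ and $\bA\in\R_{T+1}^{(k-B)\times B}$.
\end{Lemma}
\begin{Lemma}\label{lemLow}
Assume $T>B>N$, $q\ge32n/k$ and $k<B$ (low-rate regime). Then Lemma~\ref{lemCriterion}(ii) is satisfied by some
\begin{equation}
\bH=\begin{bmatrix}\bQ+D^T\bZ& \bA\end{bmatrix},\label{eqLow}
\end{equation}
where $\bQ$ is an $n\times k$ matrix of degree at most $d=\ell$, $\bZ\in\F^{n\times k}$ and $\bA\in\R_{T+1}^{n\times(B-k)}$.
\end{Lemma}

\section{Proof of Theorem~\ref{thmLinear}}\label{secLinear}
\subsection{The Encoder}
Take the forms of Lemma~\ref{lemForms}. For every integer $t$, define the source diagonal
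\begin{equation*}
\sigma_t\triangleq\big(\bs_{-t}[0],\ \bs_{1-t}[1],\ \ldots,\ \bs_{k-1-t}[k-1]\big)\in\F^k .
\end{equation*}
Then $\sigma_t=\mathbf 0$ for $t\ge k$. For $0\le t<k$ we have
\begin{equation}
c_j(\sigma_t)=0\quad(0\le j<t),\qquad c_t(\sigma_t)=\bs_0[t].\label{eqPast}
\end{equation}
Let $\epsilon=1$ if $\delta\ge1$ and $\ell\ge1$, and let $\epsilon=0$ otherwise. The packet at time $\tau$ is defined by
\begin{align}
\bx_\tau[j]&=c_j(\sigma_{j-\tau}), &&0\le j<T,\label{eqEnc1}\\
\bx_\tau[T+j]&=f_j(\sigma_{T+j-\tau})+f_j(\sigma_{T-1-\tau})+\bs_{\tau-T}[j], &&0\le j<\delta,\label{eqEnc2}\\
\bx_\tau[T+\delta]&=c_T(\sigma_{T+\delta-\tau})+\epsilon\, c_{T-1}(\sigma_{T-\tau}).\label{eqEnc3}
\end{align}
These are $n$ symbols, and the first $k$ equal $\bs_\tau$. Every diagonal that occurs in the other symbols is $\sigma_{p-\tau}$ for a constant $p\ge k-1$. The map is therefore linear, causal and time-invariant. We discard all terms with a lag greater than $T$, which does not change $\bx_0,\ldots,\bx_T$. This gives a systematic matrix $\bG$ over $\R_{T+1}$. By Lemma~\ref{lemCriterion}(i), it remains to verify (C1) and (C2).

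\begin{Example}
For $(T,B,N)=(7,6,4)$, condition~\eqref{eqFong} asks for $q\ge149$ and the code of~\cite{VRKK} uses $q=49$. Here $q=7$ is enough. Since $\ell=1$, we may take $f_0=f_1=c_6$. With $p_\tau\triangleq\bx_\tau[6]$, the three symbols in~\eqref{eqEnc2} and~\eqref{eqEnc3} are
\begin{equation*}
p_{\tau-1}+p_\tau+\bs_{\tau-7}[0],\qquad p_{\tau-2}+p_\tau+\bs_{\tau-7}[1],\qquad c_7(\sigma_{9-\tau})+p_{\tau-1}.
\end{equation*}
\end{Example}

\subsection{Burst Erasures}
Suppose $\bx_\tau=\mathbf 0$ for $B\le\tau\le T$. We must show that $\bs_0=\mathbf 0$. We first prove by induction on $t=0,\ldots,k-1$ that every form in $U$ vanishes at $\sigma_t$, and that $\sigma_t=\mathbf 0$ if $t\ge\delta$.

For $B+t\le j<T$ we have $c_j(\sigma_t)=\bx_{j-t}[j]=0$. Next, let $0\le j<\delta$ satisfy $B+t\le T+j<T+t$. Then $\tau=T+j-t$ lies in $[B,T)$, and~\eqref{eqEnc2} gives
\begin{equation*}
0=f_j(\sigma_t)+f_j(\sigma_{t-j-1}).
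\end{equation*}
The last term vanishes by the induction hypothesis, because $0\le t-j-1<t$. Hence
\begin{equation}
\gamma_j(\sigma_t)=0\qquad\text{for }B+t\le j<T+\min\{t,\delta\}.\label{eqGamma}
\end{equation}
If $t<\delta$, Lemma~\ref{lemForms}(i) completes the step. If $t\ge\delta$, then $\tau=T+\delta-t$ lies in $[B,T]$, and~\eqref{eqEnc3} gives $c_T(\sigma_t)=-\epsilon\,c_{T-1}(\sigma_{t-\delta})$. This is zero, since $\epsilon=1$ implies $c_{T-1}\in U$ and $t-\delta<t$. Now~\eqref{eqPast}, \eqref{eqGamma} and Lemma~\ref{lemForms}(ii) give $\sigma_t=\mathbf 0$. This completes the induction, and it shows that $\bs_0[t]=0$ for $t\ge\delta$.

Every form in $U$ also vanishes at $\sigma_{-1}$, because $c_j(\sigma_{-1})=\bx_{j+1}[j]=0$ for $B\le j<T$. For $0\le t<\delta$, equation~\eqref{eqEnc2} at time $T$ reads
\begin{equation}
\bx_T[T+t]=f_t(\sigma_t)+f_t(\sigma_{-1})+\bs_0[t].\label{eqLast}
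\end{equation}
Thus $\bs_0[t]=0$ for $t<\delta$ as well, which proves (C1).

\subsection{Arbitrary Erasures}
Suppose that $\bs_0\ne\mathbf 0$ and that the support $E\subseteq[0,T]$ of $\bx$ has at most $N$ elements. Then $0\in E$. Let $e^*\triangleq\max E$.

For $-1\le t<k$, equations~\eqref{eqPast} and~\eqref{eqEnc1} show that $c_j(\sigma_t)=0$ for all $j$ in
\begin{equation*}
J_t\triangleq[0,T)\setminus(t+E).
\end{equation*}
We always have $|J_t|\ge T-N=k-1$. If $t=-1$ or $t+e^*\ge T$, then an element of $t+E$ falls outside $[0,T)$, so $|J_t|\ge k$ and $\sigma_t=\mathbf 0$. In particular $\sigma_{-1}=\mathbf 0$.

Let $t$ be the largest index with $\sigma_t\ne\mathbf 0$. Then $0\le t<k$ and $t+e^*\le T-1$. By the MDS property, $c_j(\sigma_t)\ne0$ for every $j\in[0,T]\setminus J_t$. Therefore
\begin{equation}
c_T(\sigma_t)\ne0,\qquad c_{t+e^*}(\sigma_t)\ne0,\qquad c_t(\sigma_t)\ne0.\label{eqThree}
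\end{equation}
Each of the following cases contradicts~\eqref{eqThree}.

\noindent\textbf{Case $t\ge\delta$:}
The time $\tau=T+\delta-t$ lies in $(e^*,T]$, so $\bx_\tau=\mathbf 0$. By~\eqref{eqEnc3} and~\eqref{eqEnc1}, $c_T(\sigma_t)=-\epsilon\,\bx_{\tau-1}[T-1]$. If $\epsilon=1$, then $\tau-1\ge T-t>e^*$. Hence $c_T(\sigma_t)=0$.

\noindent\textbf{Case $t<\delta$, $\ell\ge1$ and $t+e^*=T-1$:}
Here $\epsilon=1$. At time $T-t=e^*+1$, equation~\eqref{eqEnc3} gives $0=c_T(\sigma_{t+\delta})+c_{T-1}(\sigma_t)$. Since $\sigma_{t+\delta}=\mathbf 0$ by the choice of $t$, we get $c_{t+e^*}(\sigma_t)=0$.

\noindent\textbf{Case $t<\delta$, and either $\ell=0$ or $t+e^*<T-1$:}
If $\ell=0$, then $f_t=0$. Otherwise $T-1-t>e^*$, and~\eqref{eqEnc2} at that time gives $0=f_t(\sigma_{2t+1})+f_t(\sigma_t)$, where $\sigma_{2t+1}=\mathbf 0$. In both situations $f_t(\sigma_t)=0$. Since $\bx_T=\mathbf 0$ and $\sigma_{-1}=\mathbf 0$, equation~\eqref{eqLast} yields $c_t(\sigma_t)=\bs_0[t]=0$.

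Hence (C2) holds, and Theorem~\ref{thmLinear} is proved.

\section{Proof of Theorem~\ref{thmConstant}}\label{secConstant}
If $k\ge B$, take $\bH$ from Lemma~\ref{lemHigh}. If $k<B$, then hypothesis (a) is the one that holds, and we take $\bH$ from Lemma~\ref{lemLow}. In both cases Lemma~\ref{lemCriterion}(ii) provides the code.

\section{Proof of Lemma~\ref{lemHigh}}\label{secHigh}
Choose $\bQ$, $\bZ$ and $\bA$ in~\eqref{eqHigh} independently and uniformly. Here $m=B$ and $d=N-1$. Write $\bx=(\bx',\bx'')$, where $\bx'$ has $2B$ entries, so that
\begin{equation*}
\bx\bH=\bx'\bQ+D^T\bx'_0\bZ+\bx''\bA .
\end{equation*}
If $k=B$, then $\bx''$ is empty and is treated as zero.

\subsection{Burst Erasures}
Let $\mathcal E$ be the intersection of the following events.
\begin{enumerate}
\item[(E1)] The matrix $[\bQ_0\ \bZ]$ is nonsingular.
\item[(E2)] No nonzero $\by\in\F[D]^{2B}$ of degree less than $d$ satisfies $\by\bQ=\mathbf 0$.
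\item[(E3)] For every nonzero $\bx''$ of degree less than $B$, the product $\bx''\bA$ has a nonzero coefficient at some position in $[N+B-1,T)$.
\end{enumerate}
The interval in (E3) has $k-B$ elements. So (E3) says that a block Toeplitz matrix of order $B(k-B)$, whose blocks $\bA_N,\ldots,\bA_{T-1}$ have $B$ columns, is nonsingular. This event depends only on $\bA$. Both (a) and (b) imply $q^{B-1}\ge3$, so Lemma~\ref{lemToeplitz} gives
\begin{equation}
\Pr\{\mathcal E\}\ge(1-1/q)^8.\label{eqProbE}
\end{equation}
Assume $\mathcal E$. Then $\bH_0$ has rank $B$. Let $\bx\bH=\mathbf 0$ with $\bx$ supported in $[0,B)$. Since $\bx'\bQ$ has degree at most $N+B-2<T$, (E3) forces $\bx''=\mathbf 0$. The coefficients of $\bx\bH$ at positions $0$ and $T$ are then $\bx'_0\bQ_0$ and $\bx'_0\bZ$, so $\bx_0=\mathbf 0$ by (E1). This proves (C1).

If $N=1$, then (C1) implies (C2) and we are done. Assume $N\ge2$ from now on.

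\subsection{Arbitrary Erasures}
Call $\bx$ \emph{bad} if $\bx\bH=\mathbf 0$, $\bx_0\ne\mathbf 0$ and $\bx$ has weight at most $N$. We show that on $\mathcal E$ every bad word produces a \emph{witness} of one of three types. We bound the expected number of witnesses of each type without conditioning on $\mathcal E$. Let $\mu$ be the minimum of $T$ and the valuation of $\bx''$. If $\mu\ge1$, then $\bx'_0\ne\mathbf 0$.

\noindent\textbf{Case $\mu=0$, or $\bx'\bmod D^\mu$ is full:}
The witness is $\bx$ itself. For a fixed such $\bx$, consider the linear map that sends a column of $\bH$ to its product with $\bx$. The image contains the ideal $D^\mu\R_{T+1}$, through $\bA$ if $\mu<T$ and through $\bZ$ if $\mu=T$. Through $\bQ$, the image also maps onto the quotient by this ideal. The map is therefore onto, and $\Pr\{\bx\bH=\mathbf 0\}=q^{-B(T+1)}$. Since $nN-B(T+1)=-\delta k$ and $T<2k$, the expected number of these witnesses is at most
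\begin{equation}
\binom{T}{N-1}q^{-\delta k}\le(4q^{-\delta})^k\le(4q^{-\delta})^B.\label{eqW1}
\end{equation}

\noindent\textbf{Case $\mu\ge1$ and $\bx'\bmod D^\mu$ is deficient:}
If $\bx'\bmod D^\mu$ has at most $B$ zeros, let $\nu=\mu$. Otherwise let $\nu-1$ be the position of its $B$th zero. Put $\by\triangleq\bx'\bmod D^\nu$. Then $\by\bQ\equiv\mathbf 0\pmod{D^\nu}$, and $\by$ has weight $w\le N$ and $z\le B$ zeros. Moreover, either $\by$ is deficient or $z=B$. If $w=N$, then $\by$ accounts for the whole support of $\bx$, so $\bx=(\by,\mathbf 0)$. For a fixed $\by$,
\begin{equation}
\Pr\{\by\bQ\equiv\mathbf 0\ (\mathrm{mod}\ D^\nu)\}=q^{-B\dim V}.\label{eqProbQ}
\end{equation}

\noindent\textbf{Subcase $\by$ is full:}
The witness is $\by$, and $\nu=w+B$. By~\eqref{eqProbQ}, the expected number of these witnesses is at most
\begin{equation}
\sum_{w=1}^N\binom{w+B-1}{B}q^{2Bw-B(w+B)}\le\binom{N+B}{B+1}q^{-\delta B}\le(4q^{-\delta})^B.\label{eqW2}
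\end{equation}

\noindent\textbf{Subcase $\by$ is critical:}
This cannot occur on $\mathcal E$. Let $h\le w$ be the first zero of $\by$. By Lemma~\ref{lemCount}(i), all of $h,\ldots,h+d$ are zeros of $\by$. Let $\by^-\ne\mathbf 0$ be the part of $\by$ of degree less than $h$. The polynomial $\by^-\bQ$ has degree less than $h+d$ and agrees with $\by\bQ$ up to that degree, so $\by^-\bQ=\mathbf 0$. If $h\le d$, this contradicts (E2). Otherwise $h=w=N$, so $\bx$ is supported in $[0,N)$, which contradicts (C1).

\noindent\textbf{Subcase $\by$ is noncritical:}
Here $z\ge1$, because $\nu>\dim V\ge d+1=N$. The witness is $\by$. When $w=N$, we also require of a witness that $(\by\bQ)_T+\by_0\bZ=\mathbf 0$, which is the coefficient of $D^T$ in $\bx\bH=\mathbf 0$. Given $\bQ$, this extra requirement has probability $q^{-B}$. By~\eqref{eqProbQ}, the expected number of solutions of $\by\bQ\equiv\mathbf 0\pmod{D^\nu}$ with a given span is at most
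\begin{equation*}
q^{2Br-B(r+d+e)}=q^{-B(N-1-w)}\,q^{-Bi-Be}.
\end{equation*}
For $w=N$ the extra requirement cancels the first factor. Summing over $X$, $z$ and $w$ with Lemma~\ref{lemCount}(ii), we bound the expected number of these witnesses by
\begin{equation}
B\eta\Big(1+\sum_{w=1}^{N-1}q^{-B(N-1-w)}\Big)\le3B\eta.\label{eqW3}
\end{equation}

\subsection{Combining the Cases}
The $q-1$ nonzero scalar multiples of a witness are again witnesses. By~\eqref{eqW1}, \eqref{eqW2}, \eqref{eqW3} and Markov's inequality,
\begin{equation*}
\Pr\{\mathcal E\text{ holds and a bad word exists}\}\le\frac{2(4q^{-\delta})^B+3B\eta}{q-1}.
\end{equation*}
Under (a) we have $q>32$. The right side is then at most $7/32$, while~\eqref{eqProbE} exceeds $3/4$. Under (b) the right side is at most $2(4/5)^{50}+3\cdot10^{-4}<10^{-3}$, while~\eqref{eqProbE} is at least $2^{-8}$. In both cases some $\bH$ satisfies $\mathcal E$ and has no bad word.

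\section{Proof of Lemma~\ref{lemLow}}\label{secLow}
Choose $\bQ$, $\bZ$ and $\bA$ in~\eqref{eqLow} independently and uniformly. Here $m=k\ge3$, $d=\ell\ge1$ and $N\ge2$. Thus Lemma~\ref{lemCount} applies with $\eta\le2/3$.

\subsection{Burst Erasures}
The $n\times n$ matrix $[\bH_0\ \bZ]$ is uniform, so it is nonsingular with probability at least $(1-1/q)^2>1/2$. Assume that it is. Then $\bH_0$ has rank $B$. If $\bx\bH=\mathbf 0$ and $\bx$ is supported in $[0,B)$, then $\bx\bQ$ has degree at most $B-1+\ell<T$. Hence $\bx_0\bZ=\mathbf 0$. Together with $\bx_0\bH_0=\mathbf 0$, this gives $\bx_0=\mathbf 0$ and proves (C1).

\subsection{Arbitrary Erasures}
Define bad words as in Section~\ref{secHigh}. All expectations below are unconditional. For $\nu\le T$ and a fixed $\by\in\R_\nu^n$ with $\by_0\ne\mathbf 0$,
\begin{equation}
\Pr\{\by\bH\equiv\mathbf 0\ (\mathrm{mod}\ D^\nu)\}=q^{-k\dim V-(B-k)\nu}.\label{eqProbLow}
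\end{equation}
Since $\ell+B-k=N-1$, the expected number of solutions with a given deficient span is at most
\begin{equation}
q^{nr-k(r+\ell+e)-(B-k)(w+z)}=q^{-k(N-1-w)+(B-k)(k-z)}\,q^{-Bi-ke}.\label{eqExpLow}
\end{equation}
The matrix $\bH_T$ is uniform and independent of the lower coefficients. So for fixed $\bx$ with $\bx_0\ne\mathbf 0$, the requirement $(\bx\bH)_T=\mathbf 0$ contributes a further factor $q^{-B}$.

A bad word $\bx$ has at least $k$ zeros. Let $p\in[k,T]$ be the position of the $k$th one, and put $\by\triangleq\bx\bmod D^{\min\{p+1,T\}}$. The weight of $\by$ is $w=p+1-k$. Unless stated otherwise, the witness is $\bx\bmod D^{p+1}$, which satisfies the checks modulo $D^{p+1}$.

\noindent\textbf{Case $\by$ is full:}
For each $p$ there are $\binom{p-1}{k-1}$ possible supports. Each contributes at most $q^{nw-B(p+1)}=q^{k(w-B)}\le q^{-\delta k}$ to the expected number of witnesses. The total is at most
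\begin{equation*}
\binom Tk q^{-\delta k}\le\Big(\frac{3T}{kq}\Big)^k\le1 .
\end{equation*}

\noindent\textbf{Case $\by$ is deficient and $p<T$:}
Here $z=k$ and $w\le N-1$. The last position of $\by$ is a zero, so Lemma~\ref{lemCount}(i) leaves at most one critical span for each $w$. By~\eqref{eqExpLow} and Lemma~\ref{lemCount}(ii), the contribution is at most
\begin{equation*}
(1+\eta)\sum_{w=1}^{N-1}q^{-k(N-1-w)}\le2(1+\eta).
\end{equation*}

\noindent\textbf{Case $\by$ is deficient and $p=T$:}
Here $z=k-1$, $w=N$ and $\bx_T=\mathbf 0$. By~\eqref{eqExpLow} and the further factor $q^{-B}$, a given span contributes at most $q^{-Bi-ke}$. The noncritical spans thus contribute at most $\eta$ in total.

A critical span is determined by its interval of zeros $[h,h+k-1)$, where $1\le h\le N$. At most $B/k+1=n/k$ values of $h$ satisfy $k(N-h)\le B$, and each contributes at most $1$. For the other values of $h$, we use the shorter witness $\by\bmod D^{h+k-1}$. Its span consists of all polynomials of degree less than $h$, so it is critical with $w=h$ and $z=k-1$. By~\eqref{eqExpLow}, it contributes at most $q^{B-k(N-h)}$. These exponents are distinct negative integers, so the sum is at most $1$.

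\subsection{Combining the Cases}
Since $n/k>2$, the expected number of witnesses is at most
\begin{equation*}
1+2(1+\eta)+\eta+\frac nk+1\le\frac nk+6\le\frac{4n}{k}\le\frac q8 .
\end{equation*}
Witnesses come in groups of $q-1$ scalar multiples. A bad word therefore exists with probability at most $q/(8(q-1))\le1/4$. Consequently some $\bH$ has no bad word and has $[\bH_0\ \bZ]$ nonsingular.

\section{Convolutional Codes over Small Fields with Given Column Distance and Column Span}\label{secColumn}
Among the words $\bs\bG\in\R_{T+1}^n$ with $\bs_0\ne\mathbf 0$, the least weight is the column distance $\mathrm d_T$. The least number of slots in an interval containing the support is the column span $\mathrm c_T$. Our theorems reduce the field size in~\cite[Th.~2]{Fong}, by the argument used there.
\begin{Corollary}
Under the hypotheses of Theorem~\ref{thmLinear} or Theorem~\ref{thmConstant}, there is an $(n,k,T,T)_\F$-convolutional code with $\mathrm d_T=N+1$ and $\mathrm c_T=B+1$ whose rate has the largest possible value $\frac{T-\mathrm d_T+2}{T+\mathrm c_T-\mathrm d_T+1}$.
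\end{Corollary}
\begin{IEEEproof}
Conditions (C1) and (C2) give $\mathrm c_T\ge B+1$ and $\mathrm d_T\ge N+1$. By the proof of Lemma~\ref{lemCriterion}, the code is $(T+1,\mathrm c_T-1,\mathrm d_T-1)$-achievable. The bound~\eqref{eqConverse} is strictly decreasing in both $B$ and $N$, and the code meets it at $(B,N)$. Hence both inequalities are equalities.
\end{IEEEproof}

\section{Concluding Remarks}\label{secConclusion}
We have shown that the capacity of the channel with burst and arbitrary erasures is attained, with the packet dimensions and memory of~\cite{Fong}, over every field of size at least $T$. For $N<B<T$, a field size that depends only on the rate is enough. The constants $32$ and $50$ have not been optimized.

The strongest conceivable statement is that optimal $(T,B,N)$-codes exist over every finite field for all parameters. We have proved this for $N<B<T$ when $k\ge B\ge50$ and $B-N\ge3$, but not in general, and we know of no counterexample. On the boundaries $B=N$ and $B=T$, our bound remains $q\ge T$. Two other questions are left open. One is to make Theorem~\ref{thmConstant} explicit. The other is whether linear field size can be reached for all parameters by diagonally interleaving a single block code.

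\appendices
\section{Proof of Lemma~\ref{lemCriterion}}\label{appCriterion}
For (i), use the coefficients of $\bG$ as generator matrices and fix an admissible set of erasures. By induction on $t$, it suffices to consider two source sequences that agree before time $t$ and produce the same unerased packets in $[t,t+T]$, and to show that they agree at time $t$. Shift their difference to start at time $0$. This gives $\bs\in\R_{T+1}^k$ such that $\bx=\bs\bG$ is supported in a set that has at most $N$ elements or is an interval with at most $B$ elements. If $\bs_0\ne\mathbf 0$, then this set contains $0$, so $\bx$ violates (C2) or (C1). Hence $\bs_0=\mathbf 0$.

For (ii), some $B$ rows of $\bH$ form a matrix that is invertible over $\R_{T+1}$. Solving $\bx\bH=\mathbf 0$ for the corresponding entries of $\bx$ in terms of the other $k$ entries gives a matrix $\bG$ as in (i).

\section{Proof of Lemma~\ref{lemForms}}\label{appForms}
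We work modulo the span $K$ of $c_0,\ldots,c_{\delta-1},c_T$. By the MDS property, the quotient has dimension $\ell$ and $U$ maps isomorphically onto it. If $\ell=0$, take all $f_j=0$. Otherwise consider the sequence
\begin{equation*}
c_B,\ldots,c_{T-1},\ f_0,\ldots,f_{\delta-1},\ c_\delta,\ldots,c_{k-2}
\end{equation*}
of length $2\ell+\delta$. It has $k$ windows of $\ell$ consecutive terms, numbered $t=0,\ldots,k-1$. Window $t$ consists of the $\gamma_j$ with $B+t\le j<T+\min\{t,\delta\}$ and the $c_j$ with $\delta\le j<t$. Both (i) and (ii) follow once every window is independent modulo $K$.

The forms $c_j$ in a window are at most $\ell$ in number. Their indices are distinct from each other and from $0,\ldots,\delta-1,T$, so they are independent modulo $K$. Now choose $f_0,f_1,\ldots$ in order. The place of $f_j$ belongs to at most $\ell$ windows. To keep the terms already placed in such a window independent, $f_j$ must avoid one proper subspace of $U$.

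It remains to find a vector outside proper subspaces $U_1,\ldots,U_u$ of $U$, where $u\le\ell<q$. Suppose $f$ avoids $U_1,\ldots,U_{a-1}$ but lies in $U_a$, and pick $g\in U\setminus U_a$. Then $f+\lambda g\notin U_a$ for all $\lambda\ne0$, and each earlier subspace excludes at most one $\lambda$. So one of any $a$ nonzero values of $\lambda$ works. Repeating this for $a=1,\ldots,u$ takes polynomially many field operations.

\section{Proof of Lemma~\ref{lemToeplitz}}\label{appToeplitz}
\noindent\textbf{Part (i):}
The probability is at least $(1-q^{-1})\big(1-\sum_{j\ge2}q^{-j}\big)\ge(1-1/q)^2$.

\noindent\textbf{Part (ii):}
Let $L$ be the order of $\Theta$. For a fixed nonzero row vector $\mathbf u$, the product $\mathbf u\Theta$ is uniform. Indeed, if $\mathbf u_a$ is the first nonzero block of $\mathbf u$, then block $j$ of the product is $\mathbf u_a\bP_{j-a}$ plus terms involving only $\bP_t$ with $t<j-a$. By symmetry, the same holds for column vectors.

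Delete the first row of $\Theta$ to obtain $\Theta'$. Counting vectors up to scalars, we see that the rows of $\Theta'$ are dependent with probability at most $q^{L-1}q^{-L}/(q-1)$. Likewise, $\Theta'$ annihilates a nonzero column vector whose last $v$ entries vanish with probability at most $q^{L-v}q^{-(L-1)}/(q-1)$. The sum of these bounds is $(q^{-1}+q^{1-v})/(q-1)$. It is at most $3/4$ if $q=2$ and at most $1/q$ if $q\ge3$. So with probability at least $(1-1/q)^2$, the right kernel of $\Theta'$ is spanned by one vector whose last $v$ entries are not all zero.

The top right block occurs only once in $\Theta$. The last $v$ entries of the deleted row are therefore independent of all other entries of $\Theta$. Given the event above, they make $\Theta$ nonsingular with probability $1-1/q$.

\noindent\textbf{Part (iii):}
We may assume $d\ge1$. Let $\bQ'$ and $\bQ''$ be the upper and lower halves of $\bQ$. After multiplying on the left by a constant invertible matrix, we may assume $\bQ'_0=\mathbf 0$ and $\bQ''_0=\mathbf I_v$. There are $q^{2dv^2}$ such $\bQ$, and there are equally many $v\times v$ matrices $\bP=\sum_{t=1}^{2d}\bP_tD^t$. By (ii), the matrix $\Theta=(\bP_{d+j-i})_{0\le i,j<d}$ is nonsingular for at least a fraction $(1-1/q)^3$ of these $\bP$.

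Fix such a $\bP$. The equations
\begin{equation*}
\sum_{j=1}^d\bP_{t-j}\bQ''_j=-\bP_t,\qquad d<t\le2d,
\end{equation*}
have a unique solution, since their coefficient matrix is $\Theta$ with the order of its block rows and block columns reversed. Put $\bQ'\triangleq-(\bP\bQ''\bmod D^{d+1})$. Then $\bP\equiv-\bQ'(\bQ'')^{-1}\pmod{D^{2d+1}}$, so different $\bP$ give different $\bQ$. Suppose $\by=(\by',\by'')$ has degree less than $d$ and $\by\bQ=\mathbf 0$. Then $\by''\equiv\by'\bP\pmod{D^{2d+1}}$. The coefficients at positions $d,\ldots,2d-1$ give $(\by'_0,\ldots,\by'_{d-1})\Theta=\mathbf 0$. Hence $\by'=\mathbf 0$, and then $\by''=\mathbf 0$.

\section{Proof of Lemma~\ref{lemCount}}\label{appCount}
The hypotheses give $d\ge1$, $B\ge m\ge3$ and $q^{\delta+1}\ge10$. Put $M\triangleq N+m$ and
\begin{equation*}
\eta_1\triangleq3M^3q^{-m}(10/9)^{m+1},\qquad\eta_2\triangleq2B^2q^{2-B}.
\end{equation*}
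We first check that $\eta_1+\eta_2\le\eta$. Under (a) we have $q>32$ and $M\le mq/16$, because $M<2m$ if $k\ge B$ and $M<n\le mq/32$ if $k<B$. Therefore
\begin{equation*}
m\eta_1\le3m^4\,16^{-3}\,32^{3-m}(10/9)^{m+1}<0.1,\qquad m\eta_2\le2B^3\,32^{2-B}<1.7,
\end{equation*}
since both upper bounds are largest at $m=B=3$. Under (b) we have $m=B\ge50$ and $M<2m$, so
\begin{equation*}
m(\eta_1+\eta_2)\le\big(24m^4(10/9)^{m+1}+8m^3\big)2^{-m}<10^{-4},
\end{equation*}
since the middle expression is largest at $m=50$. In both cases these estimates also give
\begin{equation}
M^2q^{-m}\le\tfrac12,\qquad(m+1)q^{2-B}\le\tfrac12.\label{eqSide}
\end{equation}

\subsection{Pivots and Gaps}
Let $X\subseteq\R_\nu$ be deficient, and let $S$ be the set of valuations of its nonzero elements, called its \emph{pivots}. Then $|S|=r$ and $0\in S$. The support of $X$ is a disjoint union $S\cup I$ with $|I|=i$. Call the maximal intervals of $[0,\nu)\setminus S$ the \emph{gaps}, and let $j$ be their number.

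Every element of $(S+[0,d])\cap[0,\nu)$ is a pivot of $V$. A gap of length $g$ thus contains at least $\min\{g,d\}$ pivots of $V$. Since $V\ne\R_\nu$, some gap is longer than $d$. It follows that $\dim V\ge r+d+j-1$, that is,
\begin{equation}
e\ge j-1\ge0.\label{eqGaps}
\end{equation}
If $i=e=0$, then the dimension of $X$ equals the size of its support, and there is exactly one gap. This proves (i).

For (ii), note that $\nu=w+z\le M$. Given $S$, the number of choices for $I$ is $\binom{z+i}{i}\le\binom{m+i}{i}$. We will use the identity $\sum_{i\ge0}\binom{m+i}{i}\theta^i=(1-\theta)^{-m-1}$ for $0\le\theta<1$.

\subsection{Case $e\ge1$}
A set $S$ with $j$ gaps is determined, once its size is fixed, by the starting points of the gaps and the lengths of all but one of them. This leaves at most $M^{2j-1}$ choices. Given $S$ and $I$, the reduced echelon basis of $X$ has at most $ri\le(N-i)i$ free entries. Moreover,
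\begin{equation*}
q^{(N-i)i}q^{-Bi}=q^{-i(\delta+i)}\le q^{-i(\delta+1)}\le10^{-i}.
\end{equation*}
By~\eqref{eqGaps} and~\eqref{eqSide}, the subspaces with $e\ge1$ contribute at most
\begin{equation*}
\sum_{i\ge0}\binom{m+i}{i}10^{-i}\sum_{j\ge1}M^{2j-1}q^{-m\max\{1,j-1\}}\le(10/9)^{m+1}\big(Mq^{-m}+2M^3q^{-m}\big)\le\eta_1 .
\end{equation*}

\subsection{Case $e=0$ and $i\ge1$}
We determine the structure of $X$, by an argument in the spirit of the linear analogue of Vosper's theorem~\cite{BSZ}. There is a single gap, so $S=[0,h)\cup[\nu',\nu)$ with $1\le h\le r$ and $\nu'-h>d$. For a given $i$ there are at most $N$ such sets. The space $X$ contains the ideal $D^{\nu'}\R_\nu$, so it is determined by its image $\bar X$ in $\R_{\nu'}$. The pivots of $\bar X$ are $[0,h)$.

Let $V_a\triangleq\bar X+\cdots+D^a\bar X$. Since $e=0$, we have $\dim V_d=h+d<\nu'$. Each inclusion in $V_0\subseteq\cdots\subseteq V_d$ is strict, for otherwise some $V_a$ would be an ideal containing a unit. Hence $\dim(V_1/\bar X)=1$. Define
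\begin{equation*}
X_a\triangleq\{f: f,Df,\ldots,D^{a-1}f\in\bar X\}.
\end{equation*}
Then $X_{a+1}$ is the kernel of the map $X_a\to V_1/\bar X$ given by $f\mapsto D^af$. Each step loses at most one dimension, so there is a nonzero $g\in X_h$. If $g$ had valuation $a\ge1$, then $a<h$ and $D^{h-a}g\in\bar X$ would have valuation $h$, which is not a pivot. So $g$ is a unit, and we may take $g_0=1$. The elements $g,Dg,\ldots,D^{h-1}g$ form a basis of $\bar X$.

The support of $\bar X$ is $[0,h)\cup I$. It is a proper subset of $[0,\nu')$ because $z\ge1$. Let $t\ge1$ belong to the support of $g$. If $t\ge h$, then $t\in I$. If $t<h$, then the support of $\bar X$ contains $[0,t+h)\cap[0,\nu')$, which forces $t+h-1<\nu'$ and $t+h-1\in I$. Given $S$ and $I$, there are thus at most $q^{2i}$ choices for $g$, and hence for $X$. These subspaces contribute at most
\begin{equation*}
N\sum_{i\ge1}\binom{m+i}{i}q^{(2-B)i}=N\Big((1-q^{2-B})^{-m-1}-1\Big)\le2N(m+1)q^{2-B}\le\eta_2,
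\end{equation*}
where we used Bernoulli's inequality, \eqref{eqSide} and $N(m+1)\le(B-1)(B+1)$. Adding the two cases proves (ii).

\end{document}
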